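\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\large A direct proof of the Poincar\'e inequality from the elliptic Harnack inequality for $p$-energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $p>1$. We give a short variational proof that the elliptic Harnack inequality and the capacity lower bound imply the Poincar\'e inequality, for a $p$-energy on a volume doubling space with the chain condition. This contains a recent theorem of Yang, whose proof relies on Wolff potential estimates. It also shows that the capacity upper bound and the additional geometric and analytic hypotheses of that theorem can be dropped.
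\end{abstract}

\section{Introduction}\label{sec_intro}

In the theory of strongly local regular Dirichlet forms on volume doubling spaces, the Poincar\'e inequality can be recovered from the elliptic Harnack inequality and two-sided capacity bounds:
\begin{equation}\label{eq_impl}
\text{EHI}+\text{cap}(\Psi)\Rightarrow\text{PI}(\Psi);
\end{equation}
see \cite[Theorem 1.2]{GHL15}. Implications of this kind underlie the stability theorems for the elliptic Harnack inequality in \cite{Bas13,BM18}. Their proofs use Green functions or heat kernels, so they do not carry over to nonlinear $p$-energies.

Yang \cite[Theorem 1.1]{Yan26} proved (\ref{eq_impl}) for every $p>1$ under three further hypotheses. These are the lower semi-continuity of superharmonic functions (LSC), the positivity of the bottom of the spectrum of bounded open sets (BSP), and either linear local connectedness (LLC) or a Harnack inequality on annuli ($\text{EHI}_{\text{ann}}$). That proof starts from the Wolff potential estimates of \cite{Yan25}. A covering argument turns them into a comparison between measure and capacity, and Maz'ya's truncation method then gives a Faber--Krahn inequality. Finally, an argument of Elenius and Kinnunen \cite{EK26}, based on H\"older estimates and absorption, leads to $\text{PI}(\Psi)$.

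This paper gives a proof which needs none of these steps, and which yields the stronger implication
$$\text{EHI}+\text{cap}(\Psi)_{\ge}\Rightarrow\text{PI}(\Psi)$$
without the three further hypotheses.

The idea is the following. The capacity lower bound says that if a function vanishes outside a dilate of a ball $B$, then its energy controls its \emph{infimum} over $B$. Let $h$ be harmonic in a dilate of $B$, with $\sup_Bh=M=-\inf_Bh$. The harmonic replacements $u_1,u_2$ of $h_+,h_-$ lie above $h_+,h_-$, so by EHI both are at least $M/C_H$ on all of $B$. At each point one of $h_+,h_-$ vanishes, hence
$$(u_1-h_+)+(u_2-h_-)\ge M/C_H\quad\text{on }B.$$
The left side has zero boundary values, and its energy is controlled by that of $h$. Thus the energy of a harmonic function controls its \emph{oscillation}. The harmonic replacements of an arbitrary function on a sequence of shrinking balls are therefore almost constant, and a telescoping sum of these constants gives $\text{PI}(\Psi)$.

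The closest earlier argument is that of \cite[Section 7]{EK26}, adapted in \cite{Yan26}. From it we take the idea of applying EHI to the harmonic replacement of a non-negative function such as $|f-c|$. There the error of the replacement is estimated in $L^p$, which is why a Faber--Krahn inequality has to be proved first. Here only the infimum of the error is estimated. Comparison with harmonic functions at successive scales goes back to Campanato, and telescoping along balls is standard; see \cite{HK00}. We also use the usual lattice proof of the comparison principle; see \cite{BB11}.

We now describe the setting, which is that of \cite{Yan26}. Fix $p\in(1,+\infty)$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and $t_\pm=(\pm t)\vee0$. Pointwise relations between elements of $L^p$ are meant almost everywhere, and $\sup$ and $\inf$ of such elements are \emph{essential}. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $p$ and the constants in the hypotheses.

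Let $(X,d)$ be a complete, separable, unbounded metric space whose balls are relatively compact, and let $m$ be a Radon measure of full support. For an open ball $B=B(x,r)$, write $\delta B=B(x,\delta r)$ and $V(x,r)=m(B)$. As in \cite{Yan26}, the chain condition is a standing assumption: there is $C_{cc}>0$ such that, for every $n\ge1$, any two points $x,y$ are joined by points $x=x_0,x_1,\ldots,x_n=y$ with
\begin{equation*}\label{eq_CC}\tag*{CC}
d(x_{k-1},x_k)\le C_{cc}\,d(x,y)/n,\qquad k=1,\ldots,n.
\end{equation*}
Volume doubling means that, for some $C_{VD}>0$,
\begin{equation*}\label{eq_VD}\tag*{VD}
V(x,2r)\le C_{VD}V(x,r),\qquad x\in X,\ r>0.
\end{equation*}
The scaling function $\Psi$ is a homeomorphism of $[0,+\infty)$ such that, for some $C_\Psi>1$ and $0<\beta_*\le\beta^*$,
\begin{equation}\label{eq_Psi}
C_\Psi^{-1}(R/r)^{\beta_*}\le\Psi(R)/\Psi(r)\le C_\Psi(R/r)^{\beta^*},\qquad 0<r\le R.
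\end{equation}

Let $(\E,\F)$ be a $p$-energy. This means that $\E^{1/p}$ is a semi-norm on a dense subspace $\F$ of $L^p(X;m)$, with the following properties.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The norm $\E^{1/p}+\lVert\cdot\rVert_{L^p}$ makes $\F$ a Banach space.
\item (Markovian property) If $T:\mathbb{R}\to\mathbb{R}$ is $1$-Lipschitz, $T(0)=0$ and $f\in\F$, then $T(f)\in\F$ and $\E(T(f))\le\E(f)$.
\item (Regularity) $\F\cap C_c(X)$ is dense in $\F$, and uniformly dense in $C_c(X)$.
\item $\E(f+g)=\E(f)+\E(g)$ if $f,g\in\F$ have compact support and $g$ is constant near the support of $f$.
\item (Clarkson's inequality) The sum $\E(f+g)+\E(f-g)$ is at least $2(\E(f)^{\frac1{p-1}}+\E(g)^{\frac1{p-1}})^{p-1}$ if $p\le2$, and at most this quantity if $p\ge2$.
\item If $f,g\in\F$ are bounded, then $fg\in\F$ and $\E(fg)^{1/p}\le\lVert f\rVert_\infty\E(g)^{1/p}+\lVert g\rVert_\infty\E(f)^{1/p}$.
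\end{enumerate}
By Clarkson's inequality, $\F$ is reflexive and $t\mapsto\E(f+tg)$ is differentiable; see \cite[Proposition 3.13, Theorem 3.7]{KS24}. Let $\Gamma$ be the associated $p$-energy measure, constructed in \cite[Theorem 2.4]{Sas26}. We need only three of its properties, in which $E$ is any Borel set.
\begin{enumerate}[label=(\alph*),ref=(\alph*),itemsep=0pt]
\item\label{item_a} For $f\in\F$, $\Gamma(f)$ is a positive Radon measure of total mass $\E(f)$.
\item\label{item_b} $f\mapsto\Gamma(f)(E)^{1/p}$ is a semi-norm on $\F$.
\item\label{item_c} $\Gamma(f)(E)=\Gamma(g)(E)$ if $f,g\in\F\cap C_c(X)$ and $f-g$ is constant on $E$.
\end{enumerate}

The capacity $\mathrm{cap}(E_1,E_2)$ is the infimum of $\E(\varphi)$ over all $\varphi\in\F$ which equal $1$ on an open set containing $E_1$ and $0$ on an open set containing $E_2$. The capacity lower bound asks for $C_{cap}>0$ and $A_{cap}>1$ such that
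\begin{equation*}\label{eq_lcap}\tag*{$\text{cap}(\Psi)_{\ge}$}
\mathrm{cap}\left(B(x,r),X\setminus B(x,A_{cap}r)\right)\ge\frac{1}{C_{cap}}\frac{V(x,r)}{\Psi(r)},\qquad x\in X,\ r>0.
\end{equation*}
The condition $\text{cap}(\Psi)$ consists of this bound and the matching upper bound $\text{cap}(\Psi)_\le$.

A function $u\in\F$ is harmonic in an open set $U$ if $\frac{\mathrm{d}}{\mathrm{d}t}\E(u+tv)|_{t=0}=0$ for all $v\in\F\cap C_c(U)$. The elliptic Harnack inequality asks for $C_H\ge1$ and $A_H>1$ such that
\begin{equation*}\label{eq_EHI}\tag*{EHI}
\sup_Bu\le C_H\inf_Bu
\end{equation*}
whenever $B$ is a ball and $u\in\F$ is non-negative and harmonic in $A_HB$.

The Poincar\'e inequality asks for $C_{PI}>0$ and $A_{PI}\ge1$ such that
\begin{equation*}\label{eq_PI}\tag*{PI($\Psi$)}
\int_B|f-f_B|^p\dd m\le C_{PI}\Psi(r)\,\Gamma(f)(A_{PI}B)
\end{equation*}
for all balls $B=B(x,r)$ and all $f\in\F$, where $f_B$ is the $m$-average of $f$ over $B$.

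We prove the following theorem.

\begin{theorem}\label{thm_main}
Assume \ref{eq_VD}, \ref{eq_EHI}, \ref{eq_lcap}. Then \ref{eq_PI} holds with $A_{PI}=4A_H$.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\arabic*)]
\item Theorem \ref{thm_main} contains \cite[Theorem 1.1]{Yan26}, which assumes in addition $\text{cap}(\Psi)_\le$, LSC, BSP, and one of LLC and $\text{EHI}_{\text{ann}}$.
\item Let $\text{CS}(\Psi)$ be the cutoff Sobolev inequality, and assume \ref{eq_VD}. Eriksson-Bique \cite{Eri26} showed that \ref{eq_PI} and $\text{cap}(\Psi)_\le$ imply $\text{CS}(\Psi)$. Yang \cite[Theorem 2.3]{Yan25} showed that \ref{eq_PI} and $\text{CS}(\Psi)$ imply \ref{eq_EHI} and $\text{cap}(\Psi)$. Together with these results, Theorem \ref{thm_main} removes the additional hypotheses from the equivalence
$$\text{EHI}+\text{cap}(\Psi)\Leftrightarrow\text{PI}(\Psi)+\text{CS}(\Psi)$$
of \cite{Yan26}. Neither result is used below.
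\end{enumerate}
\end{remark}

\section{Proof}\label{sec_proof}

Throughout, $A=A_H$. We begin with two standard lemmas, and include their proofs to keep the argument self-contained.

If $K$ is a compact subset of an open set $O$, then there is $\chi\in\F\cap C_c(O)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Indeed, take $\chi=(3\phi-1)_+\wedge1$, where $\phi\in\F\cap C_c(X)$ is uniformly within $1/3$ of a function in $C_c(O)$ which equals $1$ on $K$. We call $\chi$ a \emph{cutoff} for $K$. By \ref{item_c}, $\Gamma(\chi)(K)=0$.

\begin{lemma}\label{lem_basic}
Let $f,g\in\F$.
\begin{enumerate}[label=\textup{(\roman*)},ref=(\roman*),itemsep=0pt]
\item\label{item_lattice} $\E(f\vee g)+\E(f\wedge g)\le\E(f)+\E(g)$.
\item\label{item_trunc} $\Gamma(f_+)\le\Gamma(f)$, and $\Gamma(f\wedge t)\le\Gamma(f)$ for $t\ge0$.
\item\label{item_local} If $f-g$ is constant on an open set $O$, then $\Gamma(f)=\Gamma(g)$ on $O$.
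\end{enumerate}
\end{lemma}

\begin{proof}
If $f_n\to f$ in $L^p$ with bounded energies, then $f_n\to f$ weakly in $\F$ by reflexivity. Continuous semi-norms are weakly lower semi-continuous, so for every Borel set $E$,
\begin{equation}\label{eq_lsc}
\Gamma(f)(E)\le\liminf_{n\to\infty}\Gamma(f_n)(E).
\end{equation}
For $f,g\in\F\cap C_c(X)$, \ref{item_lattice} and \ref{item_trunc} follow by applying \ref{item_c} within the sets $\{f\ge g\}$, $\{f\ge0\}$, $\{f\ge t\}$ and their complements. Regularity and (\ref{eq_lsc}) give the general case.

For \ref{item_local}, by \ref{item_a} and \ref{item_b} it suffices to show that $\Gamma(v)(K)=0$ if $v\in\F$ equals a constant $c$ on $O$ and $K\subseteq O$ is compact. Treating $v_\pm$ separately, truncating and using (\ref{eq_lsc}), we may assume that $0\le v\le M$. Take a cutoff $\chi\in C_c(O)$ for $K$, and $v_n\in\F\cap C_c(X)$ tending to $v$ in $\F$. The functions
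$$\big((v_n\wedge M)-M\chi\big)_++\big(c\wedge(M\chi)\big)\in\F\cap C_c(X)$$
are constant on $K$, have bounded energies, and tend to $v$ in $L^p$. Now apply \ref{item_c} and (\ref{eq_lsc}).
\end{proof}

For a bounded Borel set $U$, let
$$\F_0(U)=\{v\in\F:v=0\ m\text{-a.e. on }X\setminus U\}.$$
We call $h\in\F$ a \emph{minimizer} in $U$ if $\E(h)\le\E(h+v)$ for all $v\in\F_0(U)$, and a \emph{subminimizer} in $U$ if this holds for all non-positive $v\in\F_0(U)$. Both properties pass to subsets of $U$, and a minimizer is harmonic in every open subset of $U$. By Lemma \ref{lem_basic} \ref{item_local},
\begin{equation}\label{eq_localize}
\E(h+v)-\E(h)=\Gamma(h+v)(\overline U)-\Gamma(h)(\overline U),\qquad h\in\F,\ v\in\F_0(U).
\end{equation}
In particular, both properties are unchanged if we add to $h$ a multiple of a cutoff for $\overline U$. A \emph{replacement} of $f$ in $U$ is a minimizer $h$ in $U$ with $h-f\in\F_0(U)$. We will not need uniqueness.

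\begin{lemma}\label{lem_repl}
Let $f\in\F$ take values in a compact interval $I$ containing $0$. Then $f$ has a replacement in $U$ with values in $I$. Every replacement $h$ of $f$ in $U$ satisfies
\begin{equation}\label{eq_repl}
\Gamma(h)(\overline U)\le\Gamma(f)(\overline U),\qquad\E(h-f)\le2^p\,\Gamma(f)(\overline U).
\end{equation}
\end{lemma}

\begin{proof}
Take a sequence minimizing $\E$ over $f+\F_0(U)$. By the Markovian property, we may assume that its members take values in $I$. Since $m(U)<+\infty$, the sequence is then bounded in $\F$, and any weak subsequential limit is a replacement with values in $I$. The first inequality in (\ref{eq_repl}) follows from (\ref{eq_localize}). The second follows from the first and \ref{item_b}, because $\E(h-f)=\Gamma(h-f)(\overline U)$.
\end{proof}

The next lemma is the main tool of the paper.

\begin{lemma}\label{lem_key}
Assume \ref{eq_EHI}. Let $B$ be a ball, and let $g\in\F\cap L^\infty(X;m)$ be a subminimizer in $AB$. Then there is a non-negative $v\in\F_0(AB)$ such that
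$$\E(v)\le2^p\,\Gamma(g)(\overline{AB}),\qquad v\ge\frac{1}{C_H}\sup_Bg_+\quad\text{on }B\cap\{g\le0\}.$$
\end{lemma}

\begin{proof}
Let $h\ge0$ be a replacement of $g_+$ in $AB$. The function $h\wedge g$ is at most $g$ and equals $g$ outside $AB$, so $\E(h\wedge g)\ge\E(g)$. Lemma \ref{lem_basic} \ref{item_lattice} then gives $\E(h\vee g)\le\E(h)$. Hence $u=h\vee g$ is also a replacement of $g_+$ in $AB$, and $u\ge g_+$. By \ref{eq_EHI}, $u\ge C_H^{-1}\sup_Bg_+$ on $B$. Take $v=u-g_+$. The energy bound follows from (\ref{eq_repl}) and Lemma \ref{lem_basic} \ref{item_trunc}.
\end{proof}

We use the capacity lower bound in the following form: for every ball $B=B(x,r)$,
\begin{equation}\label{eq_inf}
\inf_B|v|^p\lesssim\frac{\Psi(r)}{V(x,r)}\E(v),\qquad v\in\F_0(4AB).
\end{equation}
If $A_{cap}>4A$, this is just \ref{eq_lcap} tested with $(|v|/\inf_B|v|)\wedge1$. The proof of Theorem \ref{thm_main} has two steps. The first derives \ref{eq_PI} from (\ref{eq_inf}). The second, needed only when $A_{cap}\le4A$, shows that (\ref{eq_inf}) holds whatever the value of $A_{cap}$.

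\begin{proposition}\label{prop_PI}
Assume \ref{eq_VD}, \ref{eq_EHI}, \textup{(\ref{eq_inf})}. Then \ref{eq_PI} holds with $A_{PI}=4A$.
\end{proposition}

\begin{proof}
Both sides of \ref{eq_PI} are continuous on $\F$, so we may assume that $f\in\F\cap C_c(X)$. For each ball $B=B(x,r)$, choose a bounded replacement $h_B$ of $f$ in $AB$, and put
$$c_B=\frac12\Big(\sup_Bh_B+\inf_Bh_B\Big),\qquad D(B)=\left(\frac{\Psi(r)}{V(x,r)}\Gamma(f)(2AB)\right)^{1/p}.$$

Firstly, we show that
\begin{equation}\label{eq_osc}
M:=\sup_B|h_B-c_B|\lesssim D(B).
\end{equation}
Let $g=h_B-c_B\chi$, where $\chi$ is a cutoff for $\overline{AB}$. Then $g$ and $-g$ are minimizers in $AB$, and $\sup_Bg_+=\sup_Bg_-=M$. By (\ref{eq_repl}), $\Gamma(g)(\overline{AB})\le\Gamma(f)(2AB)$. Apply Lemma \ref{lem_key} to $g$ and to $-g$, and let $v\in\F_0(AB)$ be the sum of the two resulting functions. Then $v\ge M/C_H$ on all of $B$, and $\E(v)\le4^p\,\Gamma(f)(2AB)$. So (\ref{eq_inf}) gives (\ref{eq_osc}).

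Secondly, we compare the constants $c_B$ with each other and with $f$. Let $B'=B(x',r/2)$ with $d(x,x')\le r/2$. Then $\delta B'\subseteq\delta B\subseteq4\delta B'$ for all $\delta\ge1$, so $D(B')\lesssim D(B)$ by \ref{eq_VD}. Moreover, $h_B-h_{B'}\in\F_0(4AB')$, and $\E(h_B-h_{B'})\le4^p\,\Gamma(f)(2AB)$ by (\ref{eq_repl}). Hence (\ref{eq_osc}) and (\ref{eq_inf}) give
\begin{equation}\label{eq_step}
|c_B-c_{B'}|\le\sup_B|h_B-c_B|+\inf_{B'}|h_B-h_{B'}|+\sup_{B'}|h_{B'}-c_{B'}|\lesssim D(B).
\end{equation}
In the same way,
\begin{equation}\label{eq_end}
\inf_B|f-c_B|\le\inf_B|f-h_B|+\sup_B|h_B-c_B|\lesssim D(B).
\end{equation}

Finally, we sum over scales. Fix a ball $Q=B(x_0,R)$ and let $r_k=2^{1-k}R$. For $x\in Q$, put $B_0(x)=2Q$ and $B_k(x)=B(x,r_k)$ for $k\ge1$. Then
\begin{equation}\label{eq_point}
|f(x)-c_{2Q}|\lesssim\sum_{k=0}^{\infty}D(B_k(x)).
\end{equation}
Indeed, if the series converges, then its terms tend to zero. Thus $c_{B_k(x)}\to f(x)$ by (\ref{eq_end}) and the continuity of $f$, and (\ref{eq_point}) follows by summing (\ref{eq_step}).

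For $k\ge1$, Fubini's theorem and \ref{eq_VD} give
$$\int_QD(B_k(x))^p\dd m(x)\le\Psi(r_k)\int_{4AQ}\int_{B(y,2Ar_k)}\frac{\mathrm{d}m(x)}{V(x,r_k)}\dd\Gamma(f)(y)\lesssim\Psi(r_k)\,\Gamma(f)(4AQ),$$
and the resulting bound is obvious for $k=0$. By (\ref{eq_point}), Minkowski's inequality and (\ref{eq_Psi}),
\begin{align*}
\lVert f-f_Q\rVert_{L^p(Q)}\le2\lVert f-c_{2Q}\rVert_{L^p(Q)}&\lesssim\sum_{k=0}^\infty\big(\Psi(r_k)\,\Gamma(f)(4AQ)\big)^{1/p}\\
&\lesssim\big(\Psi(R)\,\Gamma(f)(4AQ)\big)^{1/p}.\qedhere
\end{align*}
\end{proof}

For the second step we must compare capacities of annuli with different ratios of radii. For $p=2$, such comparisons are derived from \ref{eq_EHI} by means of Green functions in \cite[Section 3]{BM18}. We use Lemma \ref{lem_key} instead.

\begin{proposition}\label{prop_inf}
Assume \ref{eq_VD}, \ref{eq_EHI}, \ref{eq_lcap}. Then \textup{(\ref{eq_inf})} holds.
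\end{proposition}

\begin{proof}
Write the ball as $B=B(x,2r)$. We may assume that $\inf_B|v|>0$. The function $\varphi=(|v|/\inf_B|v|)\wedge1$ equals $1$ on $B(x,2r)$ and vanishes outside $B(x,8Ar)$. By \ref{eq_VD}, it suffices to prove that $V(x,r)/\Psi(r)\lesssim\E(\varphi)$.

Let $a=\min\{1,(A_{cap}-1)/2\}$ and $s=ar/(3A)$. We claim that for every $y\in B(x,r)$ there is $\psi_y$ with
\begin{equation}\label{eq_claim}
0\le\psi_y\in\F_0(B(y,ar)),\qquad\psi_y\ge1\text{ on }B(y,s),\qquad\E(\psi_y)\lesssim\E(\varphi).
\end{equation}
This is enough. By \ref{eq_VD}, $B(x,r)$ is covered by $N\lesssim1$ balls $B(y_i,s)$ with $y_i\in B(x,r)$. The function $\psi=1\wedge\sum_i\psi_{y_i}$ equals $1$ on $B(x,r)$ and vanishes outside $B(x,(1+a)r)$. Since $1+a<A_{cap}$, \ref{eq_lcap} gives $V(x,r)/\Psi(r)\lesssim\E(\psi)\lesssim\E(\varphi)$.

To prove the claim, let $G=B(x,9Ar)$ and $\Omega=B(x,10(C_{cc}+1)Ar)$. Let $e$ be a replacement of $\varphi$ in $\Omega\setminus B(y,s)$ with $0\le e\le1$. Thus $e$ has the least energy among the functions in $\F$ which equal $1$ on $B(y,s)$ and $0$ outside $\Omega$. We call these functions competitors. Put $t=\inf_Ge$.

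Firstly, we show that
\begin{equation}\label{eq_Cacc}
\Gamma(e)(G)\le(1-t)^p\,\E(\varphi)\qquad\text{and}\qquad t<1.
\end{equation}
By Lemma \ref{lem_basic}, we have $\Gamma(e\wedge t)(G)=0$, $\Gamma(\varphi)(X\setminus G)=0$ and $\Gamma(e\wedge t)\le\Gamma(e)$. For $\theta\in[0,1]$, the function $\theta(e\wedge t)+(1-\theta t)\varphi$ is a competitor, so
$$\Gamma(e)(G)+\E(e\wedge t)\le\E(e)\le\theta^p\,\E(e\wedge t)+(1-\theta t)^p\,\E(\varphi).$$
Taking $\theta=1$ gives the first part of (\ref{eq_Cacc}). If $t=1$, then $(1-\theta^p)\E(e)\le(1-\theta)^p\E(\varphi)$. Dividing by $1-\theta$ and letting $\theta\uparrow1$, we get $\E(e)=0$, so $e$ is harmonic in every ball. This contradicts \ref{eq_EHI} on a large ball, since $e=1$ on $B(y,s)$, $e=0$ outside $\Omega$, and $X$ is unbounded.

Secondly, let $w=\chi-e\ge0$, where $\chi$ is a cutoff for $\overline\Omega$. Then $w=0$ on $B(y,s)$, and $w$ is a minimizer in $\Omega\setminus B(y,s)$. It is also a subminimizer in $\Omega$: if $0\le\eta\in\F_0(\Omega)$, then $(e+\eta)\wedge1$ is a competitor, whence $\E(e)\le\E(e+\eta)$. Let $n$ be the least integer larger than $30C_{cc}A^3/a$. We show by a Harnack chain that
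\begin{equation}\label{eq_chain}
1-t=\sup_Gw\le C_H^n\sup_{B(y,3s)}w.
\end{equation}
Let $z\in G$, so that $d(z,y)<10Ar$. By \ref{eq_CC}, there are points $z=z_0,\ldots,z_n=y$ with $d(z_i,z_{i+1})<s/A$ and $d(z_i,y)\le10C_{cc}Ar$. Put $S_i=B(z_i,s/A)$, and let $j$ be the first index with $d(z_j,y)<2s$. For $i<j$, we have $AS_i\subseteq\Omega\setminus B(y,s)$ and $m(S_i\cap S_{i+1})>0$, so \ref{eq_EHI} gives
$$\sup_{S_i}w\le C_H\inf_{S_i}w\le C_H\sup_{S_{i+1}}w.$$
Since $S_j\subseteq B(y,3s)$, we get $\sup_{B(z,s/A)}w\le C_H^n\sup_{B(y,3s)}w$. Countably many of the balls $B(z,s/A)$ cover $G$, and (\ref{eq_chain}) follows.

Now apply Lemma \ref{lem_key} to $w$ and the ball $B(y,3s)$. Its dilate $B(y,3As)=B(y,ar)$ has closure in $G$, where $\Gamma(w)=\Gamma(e)$. By (\ref{eq_Cacc}) and (\ref{eq_chain}), we obtain a non-negative $v_y\in\F_0(B(y,ar))$ with
$$\E(v_y)\le2^p(1-t)^p\,\E(\varphi),\qquad v_y\ge C_H^{-n-1}(1-t)\quad\text{on }B(y,s).$$
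Hence $\psi_y=C_H^{n+1}v_y/(1-t)$ satisfies (\ref{eq_claim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Combine Propositions \ref{prop_PI} and \ref{prop_inf}.
\end{proof}

\end{document}
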